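\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Rsym}{\mathsf{R}_V^{\mathrm{sym}}}
\newcommand{\Rrec}{\mathsf{R}_V^{\mathrm{rec}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
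\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Non-negative Principal Component Analysis:\\
Sharp Asymptotics by Counting Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-negative principal component analysis estimates a planted vector by
maximizing a noisy quadratic form over the unit vectors of the positive
orthant. Montanari and Richard determined the limiting value of this
non-convex problem, and the limiting overlap of its solution with the signal.
They obtained an upper bound by Gaussian comparison, and a matching lower bound
by analyzing an approximate message passing algorithm.

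We give a short proof of their theorem, for symmetric and for rectangular
matrices, that uses neither tool. The maximizer of a quadratic form over a
polyhedral cone is a top eigenvector of the form restricted to a face. For a
Gaussian matrix, a union bound over all the faces loses only a factor of two.
It follows that the maximum over any convex cone equals twice the Gaussian width
of the cone, to leading order. The spike is then handled by a one-parameter
family of cones.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) estimates a hidden direction $\bv_0$ by the
top eigenvector, or the top singular vector, of a data matrix $\bX$. Its
accuracy in high dimension is commonly measured on two models. In the first,
\begin{align}\tag*{Symmetric Spiked Model}
\bX=\beta\,\bv_0\bv_0^{\top}+\bZ\in\reals^{n\times n}\, ,
\end{align}
where $\bZ$ is symmetric and its entries $Z_{ij}\sim\normal(0,1/n)$, $i<j$, and
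$Z_{ii}\sim\normal(0,2/n)$ are independent. In the second,
\begin{align}\tag*{Spiked Model}
\bX=\sqrt{\beta}\,\bu_0\bv_0^{\top}+\bZ\in\reals^{n\times p}\, ,
\end{align}
where the $Z_{ij}\sim\normal(0,1/n)$ are independent and
$p/n\to\alpha\in(0,\infty)$. Here $\bu_0,\bv_0$ are deterministic unit vectors
and $\beta\ge0$. Classical PCA is asymptotically correlated with $\bv_0$
precisely when $\beta>1$ in the first model \cite{CDF09}, and when
$\beta>\sqrt\alpha$ in the second \cite{Pau07}.

When $\bv_0$ is known to have non-negative entries, one can build this
information into the estimator and solve
\begin{align}\tag*{Non-negative PCA}
\text{maximize}&\;\;\;H(\bv)\, ,\\
\text{subject to}&\;\;\;\bv\ge0\, ,\;\;\;\|\bv\|=1\, ,\nonumber
\end{align}
with $H(\bv)=\<\bv,\bX\bv\>$ in the first model and $H(\bv)=\|\bX\bv\|$ in the
second. Montanari and Richard \cite{MR16} found the almost sure limits of the
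optimal value and of the overlap $\<\bv^+,\bv_0\>$ of an optimizer $\bv^+$. For
very sparse signals, their formulas show that the two thresholds drop to
$1/\sqrt2$ and $\sqrt{\alpha/2}$.

The hard part of their proof is the lower bound on the value. The
Sudakov--Fernique inequality bounds it from above, but the problem is not
convex, and so duality does not supply the reverse inequality. Instead,
\cite{MR16} constructs a near-optimizer by approximate message passing (AMP).
This requires the state evolution theorem \cite{BM11,JM13}, a perturbation
argument to accommodate the spike, and a two-time version of state evolution to
show that the iterates converge.

We show that the same limits follow from a union bound. The proof has three
steps.
\begin{enumerate}
\item[$(i)$] A maximizer of $\<\bv,\bZ\bv\>$ over the unit vectors of a
polyhedral cone $K$ is a top eigenvector of $\bZ$ restricted to some face. By
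rotational invariance, the probability that a given face carries a maximizer is
at most twice the probability that it carries the maximizer of a \emph{linear}
Gaussian function. The latter probabilities add up to at most one.
\item[$(ii)$] For the linear function, the square root of the dimension of the
selected face concentrates at the Gaussian width $w(K)$. The top eigenvalue on a
$k$-dimensional face is close to $2\sqrt{k/n}$. Hence the maximum is close to
$2w(K)/\sqrt n$, from above and from below. By approximation, this holds for
every closed convex cone.
\item[$(iii)$] The constraints $\bv\ge0$ and $\<\bv_0,\bv\>\ge t\|\bv\|$ define
a convex cone. Applying $(ii)$ to these cones reduces the spiked problem to the
maximization of a function of one variable.
\end{enumerate}
For rectangular matrices the steps are the same, with a pair of cones. The only
probabilistic results that we quote are Gaussian concentration and the classical
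limits of the top eigenvalue and singular value of a Gaussian matrix with no
spike and no constraint.

\subsection{Related literature}

\noindent{\bf Non-negative and cone-constrained PCA.}
Theorems \ref{th:sym} and \ref{th:rec} below are the main theorems of
\cite{MR16} (Theorems 2 and 4 of the arXiv version). We know of no earlier proof
that avoids AMP. From the upper bound in \cite{MR16} we borrow the Lagrangian
computation in Lemma~\ref{lem:width} and the identities (\ref{eq:identities}).
That paper also proves that AMP is nearly optimal and identifies the least
favorable signals; these are separate results, which we do not revisit.
Deshpande, Montanari and Richard \cite{DMR14} consider general convex cones and
relate the estimation risk to the statistical dimension. Bandeira, Kunisky and
Wein \cite{BKW20} show that the natural semidefinite relaxation is not tight on
pure noise.

\medskip
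\noindent{\bf Conic integral geometry.}
The face probabilities in step $(i)$ are products of internal and external
angles \cite{McM75}. Grouped by dimension, they give the conic intrinsic volumes,
known in statistics as the weights of the $\bar\chi^2$ distribution
\cite{Kud63}. Their concentration was discovered by Amelunxen, Lotz, McCoy and
Tropp \cite{ALMT14}. Lemma~\ref{lem:linear} is a weak form of that result, and
its proof follows the idea of McCoy and Tropp \cite{MT14}. The upper bounds on
the expected maxima in Theorem~\ref{th:cone} are classical, by the inequalities
of Sudakov--Fernique and Chevet \cite{Che78}; see Amelunxen and Lotz \cite{AL14}
for the setting of cones. We have not found the matching lower bounds, or
Proposition~\ref{prop:faces}, in the literature.

\medskip
\noindent{\bf Counting local optima.}
First moment bounds that run over the possible supports are a standard tool for
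random quadratic forms on the simplex and for random games
\cite{Hai89,CPZ13,Pit17}. Our count is also close in spirit to the Kac--Rice
analysis of random quadratic functions on the sphere \cite{FLD14}, although no
determinant appears here.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the two theorems on non-negative PCA.
Section~\ref{sec:cones} states the results on Gaussian matrices and convex cones
from which they follow. All proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

We keep the notation of \cite{MR16} where possible. Throughout, $\|\cdot\|$ is
the Euclidean norm, $\bx_+$ is the entrywise positive part of $\bx$, and $\bg$ is
a standard Gaussian vector. Almost sure limits hold for any joint law of the
matrices of different sizes.

\subsection{Definitions}

\begin{definition}
Vectors $\bx(d)\in\reals^d$ \emph{converge in empirical distribution} to a random
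variable $V$ if $d^{-1}\sum_{i\le d}\delta_{x_i(d)}$ converges weakly to the law
of $V$ and $\|\bx(d)\|^2/d\to\E V^2$.

Let $\cP$ be the set of laws of random variables $V\ge0$ with $\E V^2=1$, and put
$\eps(V)=\prob(V\ne0)$. We write $\lim_{\eps(V)\to0}Q_V=q$ \emph{uniformly over
$\cP$} if the supremum of $|Q_V-q|$ over the laws in $\cP$ with $\eps(V)\le\eps$
tends to zero with $\eps$.
\end{definition}

\begin{definition}
Let $V$ have law in $\cP$, and let $G\sim\normal(0,1)$ be independent of $V$. For
$x\ge0$, put
\begin{gather*}
f_V(x)=\sqrt{\E(xV+G)_+^2}\, ,\qquad
\sF_V(x)=\frac{\E\,V(xV+G)_+}{f_V(x)}\, ,\qquad
\sG_V(x)=\frac{\E\,G(xV+G)_+}{f_V(x)}\, ,\\
\Rsym(x)=\beta\,\sF_V(x)^2+2\,\sG_V(x)\, ,\qquad
\Rrec(x,\alpha)=\sqrt{1+\beta\,\sF_V(x/\sqrt\alpha)^2}
+\sqrt\alpha\,\sG_V(x/\sqrt\alpha)\, .
\end{gather*}
Let $\sT_V(\beta)$ and $\sS_V(\beta,\alpha)$ be the non-negative solutions of,
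respectively,
\[
x=\beta\,\sF_V(x)\qquad\text{and}\qquad
x^2\big(1+\beta\,\sF_V(x/\sqrt\alpha)^2\big)=\beta^2\,\sF_V(x/\sqrt\alpha)^2\, .
\]
\end{definition}
Lemma~\ref{lem:scalar} shows that these solutions exist and are unique.

\subsection{Symmetric matrices}

\begin{theorem}\label{th:sym}
In the Symmetric Spiked Model, let $\beta\ge0$ and $\bv_0\ge0$, and suppose that
$\sqrt n\,\bv_0$ converges in empirical distribution to $V$. Let $\lambda^+$ be
the maximum of $\<\bv,\bX\bv\>$ over non-negative unit vectors, and $\bv^+$ any
maximizer. Then, almost surely,
\begin{align}\label{eq:mainsym}
\lambda^+\to\Rsym(\sT_V(\beta))\, ,\qquad
\<\bv^+,\bv_0\>\to\sF_V(\sT_V(\beta))\, .
\end{align}
As $\eps(V)\to0$, these two limits converge, uniformly over $\cP$, to $\sqrt2$ and
$0$ if $\beta\le1/\sqrt2$, and otherwise to
\begin{align}\label{eq:sparsesym}
\beta+\frac1{2\beta}\qquad\text{and}\qquad\sqrt{1-\frac1{2\beta^2}}\, .
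\end{align}
\end{theorem}

\subsection{Rectangular matrices}

\begin{theorem}\label{th:rec}
In the Spiked Model, let $\beta\ge0$, $\bv_0\ge0$ and $p/n\to\alpha\in(0,\infty)$,
and suppose that $\sqrt p\,\bv_0$ converges in empirical distribution to $V$. Let
$\sigma^+$ be the maximum of $\|\bX\bv\|$ over non-negative unit vectors, and
$\bv^+$ any maximizer. Then, almost surely,
\begin{align}\label{eq:mainrec}
\sigma^+\to\Rrec(\sS_V(\beta,\alpha),\alpha)\, ,\qquad
\<\bv^+,\bv_0\>\to\sF_V(\sS_V(\beta,\alpha)/\sqrt\alpha)\, .
\end{align}
As $\eps(V)\to0$, these two limits converge, uniformly over $\cP$, to
$1+\sqrt{\alpha/2}$ and $0$ if $\beta\le\sqrt{\alpha/2}$, and otherwise to
\begin{align}\label{eq:sparserec}
\sqrt{\Big(\sqrt\beta+\frac{\alpha}{2\sqrt\beta}\Big)
\Big(\sqrt\beta+\frac1{\sqrt\beta}\Big)}
\qquad\text{and}\qquad
\sqrt{\frac{\beta^2-\alpha/2}{\beta^2+\beta\alpha/2}}\, .
\end{align}
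\end{theorem}

\section{Gaussian matrices restricted to convex cones}\label{sec:cones}

In this section there is no spike. Let $\bA$ be an $n\times p$ matrix with
independent $\normal(0,1)$ entries. Let $\bW$ be an $n\times n$ matrix from the
Gaussian orthogonal ensemble (GOE), that is, $\bW=(\bA+\bA^\top)/\sqrt2$ with
$p=n$. The noise $\bZ$ has the law of $\bW/\sqrt n$ in the first model, and of
$\bA/\sqrt n$ in the second. We write $\Lambda_k$ for the top eigenvalue of a
$k\times k$ GOE matrix, and $\Sigma_{l,k}$ for the top singular value of an
$l\times k$ matrix with independent $\normal(0,1)$ entries.

All cones are closed, convex and different from $\{0\}$. For a cone $K$, let
$\Sph(K)$ be the set of its unit vectors, and let
$K^\circ=\{\by:\<\by,\bv\>\le0\text{ for all }\bv\in K\}$ be its polar. Define
\[
\lambda_K(\bW)=\max_{\bv\in\Sph(K)}\<\bv,\bW\bv\>\, ,\qquad
\sigma_{K',K}(\bA)=\max_{\bu\in\Sph(K'),\,\bv\in\Sph(K)}\<\bu,\bA\bv\>\, ,\qquad
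\gamma_K(\bg)=\max_{\bv\in\Sph(K)}\<\bg,\bv\>\, .
\]
The \emph{Gaussian width} of $K$ is $w(K)=\E\,\gamma_K(\bg)$.

\begin{theorem}\label{th:cone}
There is a sequence $\delta_N=o(\sqrt N)$ such that, for all $n,p$ and all cones
$K,K'$ in the appropriate spaces,
\begin{align}
\E\,\big|\lambda_K(\bW)-2w(K)\big|&\le2\delta_n+8\, ,\label{eq:conesym}\\
\E\,\big|\sigma_{K',K}(\bA)-w(K')-w(K)\big|&\le4\delta_{\max(n,p)}+17\, .
\label{eq:conerec}
\end{align}
\end{theorem}

The theorem comes from a count over faces. Let
$K=\{\bx:\<\ba_i,\bx\>\le0,\ i=1,\dots,N\}$ be a polyhedral cone. Group the
non-zero points of $K$ according to which inequalities are tight, and call the
groups \emph{cells}. They are the relative interiors of the faces, with the
origin removed. There are finitely many cells, and each is invariant under
positive scaling and open in its linear span. For a cell $C$, let $\bP$ be the
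orthogonal projection onto its span, and let $\bQ=\mathbf{I}-\bP$. For a closed
set $B$ of unit vectors, put
\[
\cE_C=\big\{\bP\bg\in C,\ \bQ\bg\in K^\circ\big\}\, ,\qquad
\pi_C=\prob(\cE_C)\, ,\qquad
\pi_C(B)=\prob\big(\cE_C,\ \bP\bg/\|\bP\bg\|\in B\big)\, .
\]
These events describe the linear problem.

\begin{lemma}\label{lem:linear}
On $\cE_C$, the unique maximizer of $\<\bg,\bv\>$ over $\Sph(K)$ is
$\bP\bg/\|\bP\bg\|$. The events $\cE_C$ are disjoint, and
\begin{align}\label{eq:linear}
\sum_C\pi_C\le1\, ,\qquad\sum_C\pi_C\,\big|\sqrt{\dim C}-w(K)\big|\le2\, .
\end{align}
\end{lemma}

The key point is that the same probabilities control the quadratic and bilinear
problems.

\begin{proposition}\label{prop:faces}
Let $K,K'$ be polyhedral cones, with cells denoted by $C,C'$. For every Borel set
$I\subseteq\reals$ and every closed set $B$ of unit vectors,
\begin{align}
\prob\big(\lambda_K(\bW)\in I,\ \text{some maximizer $\bv$ is in $B$}\big)
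&\le2\sum_C\pi_C(B)\,\prob(\Lambda_{\dim C}\in I)\, ,\label{eq:facesym}\\
\prob\big(|\sigma_{K',K}(\bA)|\in I,\ \text{some maximizer has $\bv\in B$}\big)
&\le4\sum_{C',C}\pi_{C'}\pi_C(B)\,\prob(\Sigma_{\dim C',\dim C}\in I)\, .
\label{eq:facerec}
\end{align}
\end{proposition}

\begin{remark}
The cells of the orthant correspond to the non-empty supports, and each has
$\pi_C=2^{-n}$. Thus (\ref{eq:facesym}) bounds the law of $\lambda_K(\bW)$ by twice
the law of the top eigenvalue of a GOE matrix of size ${\rm Binomial}(n,1/2)$.
This already explains the value $2\sqrt{1/2}=\sqrt2$ in Theorem~\ref{th:sym}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We use two standard facts.
\begin{enumerate}
\item[(A)] If $h$ is $\ell$-Lipschitz, then ${\rm Var}\,h(\bg)\le\ell^2$ and
$\prob(|h(\bg)-\E h(\bg)|\ge s)\le2e^{-s^2/(2\ell^2)}$
\cite[Theorems 3.20 and 5.6]{BLM13}.
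\item[(B)] In probability, $\Lambda_k/\sqrt k\to2$ as $k\to\infty$
\cite[Theorem 2.1.22]{AGZ10}, and $\Sigma_{l,k}/(\sqrt l+\sqrt k)\to1$ as
$k,l\to\infty$ with $k/l\to y\in(0,\infty)$ \cite{Gem80}.
\end{enumerate}
The functions $\gamma_K$, $\sigma_{K',K}$ and $\lambda_K$ of the underlying
standard Gaussian variables have Lipschitz constants $1$, $1$ and $\sqrt2$.

The second limit in (B) holds whenever $k+l\to\infty$. Indeed, if $k/l\to0$, then
$\Sigma_{l,k}$ lies between the norm of one column and
$\Sigma_{l,\lceil yl\rceil}$, for any fixed $y>0$ and large $l$. The case
$l/k\to0$ is symmetric, and the general case follows by passing to subsequences.
By the variance bound in (A), both limits also hold in $L^1$. Therefore
\begin{align}\label{eq:delta}
\delta_N\equiv\max_{k,l\le N}\ \max\Big\{\E\big|\Lambda_k-2\sqrt k\big|,\
\E\big|\Sigma_{l,k}-\sqrt l-\sqrt k\big|\Big\}=o(\sqrt N)\, .
\end{align}

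\subsection{Counting faces: Proofs of the results of Section \ref{sec:cones}}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
On $\cE_C$, every $\bv\in\Sph(K)$ satisfies
$\<\bg,\bv\>\le\<\bP\bg,\bv\>\le\|\bP\bg\|$, and equality holds throughout exactly
for $\bv=\bP\bg/\|\bP\bg\|$. This vector lies in $C$, so the events are disjoint.

The event $\cE_C$ depends only on $\bQ\bg$ and on the direction of $\bP\bg$. It is
therefore independent of $\|\bP\bg\|$, which equals $\gamma_K(\bg)$ on it. By (A),
\[
\sum_C\pi_C\,\big|\E\|\bP\bg\|-w(K)\big|
\le\sum_C\E\Big\{\mathbf{1}_{\cE_C}\,\big|\gamma_K(\bg)-w(K)\big|\Big\}\le1\, .
\]
Also $0\le\dim C-(\E\|\bP\bg\|)^2\le1$ by (A), so $\E\|\bP\bg\|$ is within $1$ of
$\sqrt{\dim C}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:faces}]
\emph{Symmetric case.} Fix a cell $C$ with span $L$. By orthogonal invariance,
$\bP\bW\bP$ is a GOE matrix on $L$, and $\bQ\bW\bP$ is an independent standard
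Gaussian map from $L$ to $L^\perp$. The top eigenvalue $\Lambda$ of $\bP\bW\bP$ on
$L$ is almost surely simple. Let $\be$ be its unit eigenvector, with an
independent random sign. Then $\be$ is uniform on $\Sph(L)$ and independent of
$\Lambda$. Given $(\Lambda,\be)$, the vector $\bQ\bW\be$ is standard Gaussian in
$L^\perp$. So $(\be,\bQ\bW\be)$ is independent of $\Lambda$ and has the law of
$(\bP\bg/\|\bP\bg\|,\bQ\bg)$. In particular,
\begin{align}\label{eq:oneface}
\prob\big(\Lambda\in I,\ \be\in C\cap B,\ \bQ\bW\be\in K^\circ\big)
=\pi_C(B)\,\prob(\Lambda_{\dim C}\in I)\, ,
\end{align}
and the same holds with $-\be$ in place of $\be$.

Suppose that a maximizer $\bv$ lies in $C$, and write $\lambda=\lambda_K(\bW)$.
Since $C$ is open in $L$, the Rayleigh quotient $\<\bx,\bW\bx\>/\|\bx\|^2$ on $L$
has a local maximum at $\bv$. Hence $\bP\bW\bv=\lambda\bv$. If $\lambda<\Lambda$,
then $\be\perp\bv$ and the quotient increases along $\bv+s\be$, which is
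impossible. Thus $\lambda=\Lambda$ and $\bv=\pm\be$. Next, for $\by\in K$ and
$s\ge0$ we have $\bv+s\by\in K$. Differentiating the quotient at $s=0$ gives
$\<\bW\bv-\lambda\bv,\by\>\le0$, that is,
$\bQ\bW\bv=\bW\bv-\lambda\bv\in K^\circ$. Summing (\ref{eq:oneface}) over the two
signs and over all cells proves (\ref{eq:facesym}).

\medskip
\emph{Rectangular case.} Fix cells $C',C$, with spans $L',L$ and projections
$\bP',\bQ'$ and $\bP,\bQ$. The blocks $\bM=\bP'\bA\bP$, $\bQ'\bA\bP$ and
$\bP'\bA\bQ$ are independent and standard Gaussian. The top singular value
$\Sigma$ of $\bM$ is almost surely positive and simple. Let $\be',\be$ be its left
and right singular vectors, with independent random signs. The law of $\bM$ is
invariant under separate rotations of $L'$ and $L$, so $\be'$ and $\be$ are
uniform, and $\Sigma,\be',\be$ are independent. Given these, $\bQ'\bA\be$ and
$\bQ\bA^\top\be'$ are independent standard Gaussian vectors in $L'^\perp$ and
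$L^\perp$. Hence
\begin{align}\label{eq:twofaces}
\prob\big(\Sigma\in I,\ \be'\in C',\ \bQ'\bA\be\in K'^\circ,\
\be\in C\cap B,\ \bQ\bA^\top\be'\in K^\circ\big)
=\pi_{C'}\pi_C(B)\,\prob(\Sigma\in I)\, ,
\end{align}
and the same holds for each of the four pairs $(\pm\be',\pm\be)$.

Suppose that a maximizer $(\bu,\bv)$ lies in $C'\times C$, and write
$\sigma=\sigma_{K',K}(\bA)$. Differentiating in each variable as before gives
\[
\bM\bv=\sigma\bu\, ,\qquad\bM^\top\bu=\sigma\bv\, ,\qquad
\bQ'\bA\bv\in K'^\circ\, ,\qquad\bQ\bA^\top\bu\in K^\circ\, .
\]
So $\bu$ and $\bv$ are eigenvectors of $\bM\bM^\top$ and $\bM^\top\bM$ with
eigenvalue $\sigma^2$. If $|\sigma|<\Sigma$, then $\bu\perp\be'$ and
$\bv\perp\be$. Choose the sign so that $\<\be',\pm\bA\be\>=\Sigma$. For small
$\theta>0$, the pair
$(\bu\cos\theta+\be'\sin\theta,\ \bv\cos\theta\pm\be\sin\theta)$ is feasible and
has value $\sigma\cos^2\theta+\Sigma\sin^2\theta>\sigma$, which is impossible.
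Thus $|\sigma|=\Sigma$, $\bu=\pm\be'$ and $\bv=\pm\be$. Summing
(\ref{eq:twofaces}) over signs and cells proves (\ref{eq:facerec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cone}]
Define $\delta_N$ by (\ref{eq:delta}), and first let the cones be polyhedral.
Apply Proposition~\ref{prop:faces} with $B$ the whole sphere. Together with
(\ref{eq:linear}), it gives
\[
\E\big|\lambda_K(\bW)-2w(K)\big|
\le2\sum_C\pi_C\Big(\delta_n+2\big|\sqrt{\dim C}-w(K)\big|\Big)\le2\delta_n+8\, .
\]
In the same way, $\sigma=\sigma_{K',K}(\bA)$ satisfies
$\E\big||\sigma|-w(K')-w(K)\big|\le4(\delta_{\max(n,p)}+2+2)$. Since $\sigma$ is at
least the $\normal(0,1)$ variable $\<\bu,\bA\bv\>$ for a fixed feasible pair, we
have $\E(|\sigma|-\sigma)\le\E|G|\le1$. This proves (\ref{eq:conerec}).

For a general cone $K$, take a dense sequence in $\Sph(K)$, and let $K_j$ be the
polyhedral cone generated by its first $j$ terms. Do the same for $K'$. Then
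$\lambda_{K_j}$, $\sigma_{K'_j,K_j}$ and $\gamma_{K_j}$ increase to $\lambda_K$,
$\sigma_{K',K}$ and $\gamma_K$, and both bounds pass to the limit by dominated
convergence.
\end{proof}

\subsection{The spike: Proof of the limits (\ref{eq:mainsym}) and
(\ref{eq:mainrec})}

We treat the two models together, with the following notation.
\[
\begin{array}{lllll}
\text{Symmetric:}&d=n\, ,&c=2\, ,&J(m)=\beta m^2\, ,&x(m)=\beta m\, ;\\[4pt]
\text{Rectangular:}&d=p\, ,&c=\sqrt\alpha\, ,&J(m)=\sqrt{1+\beta m^2}\, ,&
x(m)=\beta m/(\sqrt\alpha\,J(m))\, .
\end{array}
\]
In both cases $J'(m)=c\,x(m)$. The function of one variable that governs the
problem is
\[
\psi_V(m)=J(m)+c\,\big[f_V(x(m))-m\,x(m)\big]\, ,\qquad m\in[0,1]\, .
\]

\begin{lemma}\label{lem:scalar}
The equation $m=\sF_V(x(m))$ has exactly one solution $m_*\in[0,1]$. It maximizes
$\psi_V$, and it is the only maximizer if $\beta>0$. The numbers $\sT_V(\beta)$
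and $\sS_V(\beta,\alpha)$ are well defined, and the limits claimed in
(\ref{eq:mainsym}) and (\ref{eq:mainrec}) are $\psi_V(m_*)$ for the value and
$m_*$ for the overlap.
\end{lemma}

\begin{proof}
We have $0<\sF_V\le1$ by Cauchy--Schwarz. Differentiating $f_V^2$, and expanding
$f_V(x)^2=\E(xV+G)(xV+G)_+$, we get
\begin{align}\label{eq:identities}
f_V'(x)=\sF_V(x)\, ,\qquad f_V(x)=x\,\sF_V(x)+\sG_V(x)\, .
\end{align}
If $\beta=0$, then $x(m)=0$, $\psi_V$ is constant and $m_*=\sF_V(0)$. Let
$\beta>0$. The ratio
\[
\frac{\sF_V(x)}{x}=\frac{\E\,V(V+G/x)_+}{f_V(x)}
\]
is strictly decreasing in $x>0$. Indeed, the denominator is strictly increasing,
and the numerator is an even convex function of $1/x$, hence non-increasing in
$x$. Moreover $x'(m)>0$, and $x(m)/m$ is non-increasing. So $\sF_V(x(m))/m$
decreases strictly on $(0,1]$, from $+\infty$ to a value at most $1$, and it
equals $1$ at exactly one point $m_*$. Since
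\[
\psi_V'(m)=c\,x'(m)\,\big[\sF_V(x(m))-m\big]\, ,
\]
this point is the unique maximizer of $\psi_V$.

For any $\beta\ge0$, it follows that $x_*=x(m_*)$ is the only solution $y\ge0$ of
$y=x(\sF_V(y))$. This is the equation that defines $\sT_V(\beta)$ in the
symmetric case, and $\sS_V(\beta,\alpha)/\sqrt\alpha$ in the rectangular case.
Finally $m_*=\sF_V(x_*)$, and (\ref{eq:identities}) gives
\begin{align}\label{eq:value}
\psi_V(m_*)=J(\sF_V(x_*))+c\,\sG_V(x_*)\, ,
\end{align}
which is $\Rsym(x_*)$ or $\Rrec(\sqrt\alpha\,x_*,\alpha)$, respectively.
\end{proof}

For $t\in[0,1]$, consider the cone
\[
K_t=\big\{\bv\in\reals^d:\ \bv\ge0\, ,\ \<\bv_0,\bv\>\ge t\|\bv\|\big\}\, ,
\]
and put $w_d(t)=w(K_t)/\sqrt d\in[0,1]$. Each $K_t$ contains $\bv_0$, and $K_0$ is
the orthant.

\begin{lemma}\label{lem:width}
For every $x\ge0$ and $t\in[0,1]$,
\[
\limsup_{d\to\infty}w_d(t)\le f_V(x)-xt\, ,\qquad\text{and}\qquad
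\liminf_{d\to\infty}w_d(t)\ge\sG_V(x)\quad\text{if }t<\sF_V(x)\, .
\]
\end{lemma}

\begin{proof}
Let $\by=(\bg/\sqrt d+x\bv_0)_+$. Then $\E\|\by\|^2$ and $\E\<\bv_0,\by\>$ are the
averages of the functions $a\mapsto\E(xa+G)_+^2$ and $a\mapsto a\,\E(xa+G)_+$ over
the entries $a$ of $\sqrt d\,\bv_0$. These functions are continuous and grow at
most quadratically, so the averages converge to $f_V(x)^2$ and $f_V(x)\sF_V(x)$.
Both $\|\by\|$ and $\<\bv_0,\by\>$ are $d^{-1/2}$-Lipschitz in $\bg$. By (A),
$\E\|\by\|\to f_V(x)$, and for each $\eta>0$,
\begin{align}\label{eq:lln}
\prob\Big(\big|\|\by\|-f_V(x)\big|+\big|\<\bv_0,\by\>-f_V(x)\sF_V(x)\big|
\ge\eta\Big)\quad\text{is exponentially small in }d\, .
\end{align}
Every $\bv\in\Sph(K_t)$ satisfies
$\<\bg,\bv\>/\sqrt d\le\<\bg/\sqrt d+x\bv_0,\bv\>-xt\le\|\by\|-xt$. Taking the
maximum and then the expectation gives the upper bound.

For the lower bound, use $\bv=\by/\|\by\|$. By (\ref{eq:lln}) and
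(\ref{eq:identities}), in probability,
\[
\<\bv_0,\bv\>\to\sF_V(x)\, ,\qquad
\<\bg,\bv\>/\sqrt d=\|\by\|-x\<\bv_0,\bv\>\to\sG_V(x)\, .
\]
If $t<\sF_V(x)$, then $\bv\in K_t$ with probability tending to one. Since
$\gamma_{K_t}(\bg)/\sqrt d$ has variance at most $1/d$, its mean is at least
$\sG_V(x)-o(1)$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Almost surely, the following hold for all $x\ge0$ and all choices of $\bv^+$.
\begin{enumerate}
\item[$(a)$] $\liminf H(\bv^+)\ge J(\sF_V(x))+c\,\sG_V(x)$.
\item[$(b)$] Along any subsequence on which $\<\bv^+,\bv_0\>\to m$, we have
$\limsup H(\bv^+)\le J(m)+c\,[f_V(x)-xm]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $r$ and $t$ range over the rationals in $[0,1]$.

\medskip
\emph{Symmetric case.} By (\ref{eq:conesym}), (A) and Borel--Cantelli, almost
surely, for every $t$,
\[
\lambda_{K_t}(\bZ)=2w_d(t)+o(1)\, .
\]
Evaluating $H$ at a maximizer for $\lambda_{K_t}(\bZ)$ gives
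$H(\bv^+)\ge\beta t^2+\lambda_{K_t}(\bZ)$. Apply Lemma~\ref{lem:width} and let
$t\uparrow\sF_V(x)$ to get $(a)$. For $(b)$, take $t<m$, or $t=0$ if $m=0$.
Eventually $\bv^+\in K_t$ along the subsequence, so that
$H(\bv^+)\le\beta\<\bv^+,\bv_0\>^2+\lambda_{K_t}(\bZ)$. Apply
Lemma~\ref{lem:width} and let $t\to m$.

\medskip
\emph{Rectangular case.} Let
$K'_r=\{\bu\in\reals^n:\<\bu_0,\bu\>\ge r\|\bu\|\}$ for $r>0$, and let
$K'_0=\reals^n$. If $\bg_\perp$ is the component of $\bg$ orthogonal to $\bu_0$,
then $\gamma_{K'_r}(\bg)$ differs from $\sqrt{1-r^2}\,\|\bg_\perp\|$ by at most
$|\<\bg,\bu_0\>|$. So $w(K'_r)/\sqrt n\to\sqrt{1-r^2}$. By (\ref{eq:conerec}), (A)
and Borel--Cantelli, almost surely, for every $r$ and $t$,
\[
\sigma_{K'_r,K_t}(\bZ)=\sqrt{1-r^2}+\sqrt\alpha\,w_d(t)+o(1)\, .
\]
By Cauchy--Schwarz, for $m\ge0$,
\begin{align}\label{eq:cs}
J(m)=\max_{s\in[0,1]}\Big\{\sqrt\beta\,sm+\sqrt{1-s^2}\Big\}\, .
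\end{align}
For $r>0$ we have $H(\bv^+)\ge\sqrt\beta\,rt+\sigma_{K'_r,K_t}(\bZ)$. Apply
Lemma~\ref{lem:width}, optimize over $r$ using (\ref{eq:cs}), and let
$t\uparrow\sF_V(x)$ to get $(a)$. For $(b)$, write
$H(\bv^+)=\<\bu^+,\bX\bv^+\>$ with $\|\bu^+\|=1$. Pass to a further subsequence on
which $H(\bv^+)$ tends to its upper limit and $\<\bu^+,\bu_0\>_+$ tends to some
$s\in[0,1]$. Take $t$ as before, and take $r<s$, or $r=0$ if $s=0$. Eventually
$\bu^+\in K'_r$ and $\bv^+\in K_t$, so that
\[
H(\bv^+)\le\sqrt\beta\,\<\bu^+,\bu_0\>_+\<\bv^+,\bv_0\>+\sigma_{K'_r,K_t}(\bZ)\, .
\]
Apply Lemma~\ref{lem:width}, let $r\to s$ and $t\to m$, and use (\ref{eq:cs}).
\end{proof}

We can now prove (\ref{eq:mainsym}) and (\ref{eq:mainrec}). Every subsequence has
a further subsequence on which $\<\bv^+,\bv_0\>$ converges to some $m\in[0,1]$.
Use Lemma~\ref{lem:bounds}$(a)$ with $x=x_*$, together with (\ref{eq:value}), and
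Lemma~\ref{lem:bounds}$(b)$ with $x=x(m)$. Along this subsequence,
\[
\psi_V(m_*)\le\liminf H(\bv^+)\le\limsup H(\bv^+)\le\psi_V(m)\le\psi_V(m_*)\, .
\]
Hence $H(\bv^+)\to\psi_V(m_*)$ almost surely. If $\beta>0$, the maximizer of
$\psi_V$ is unique, so $m=m_*$ and $\<\bv^+,\bv_0\>\to m_*$ almost surely.

It remains to find the overlap when $\beta=0$. Apply
Proposition~\ref{prop:faces} with $K$ the orthant, $K'=\reals^n$, $I=\reals$, and
$B$ the set of unit vectors with $|\<\bv,\bv_0\>-\sF_V(0)|\ge\eta$. On $\cE_C$ we
have $\bP\bg=\bg_+$, and these events are disjoint. So the probability that some
optimizer lies in $B$ is at most $4\,\prob(\bg_+\ne0,\ \bg_+/\|\bg_+\|\in B)$. This
is exponentially small by (\ref{eq:lln}) with $x=0$. By Borel--Cantelli,
$\<\bv^+,\bv_0\>\to\sF_V(0)=m_*$ almost surely.\qed

\subsection{Sparse signals: Proof of the limits (\ref{eq:sparsesym}) and
(\ref{eq:sparserec})}

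Let $\eps(V)\le\eps$, so that $\E V\le\sqrt\eps$, and put
$f_0(x)=\sqrt{x^2+1/2}$. We have
\[
\big|(xV+G)_+-(xV+G_+)\big|\le|G|\,\mathbf{1}_{V>0}\, ,\qquad
\E(xV+G_+)^2=f_0(x)^2+2x\,\E V\,\E G_+\, .
\]
The triangle inequality in $L^2$ gives $|f_V(x)-f_0(x)|\le2\sqrt\eps$ for all
$x\ge0$. Let $\psi_0$ be defined like $\psi_V$, with $f_0$ in place of $f_V$. Then
$|\psi_V-\psi_0|\le2c\sqrt\eps$ on $[0,1]$. So $\psi_V(m_*)\to\max\psi_0$ uniformly
over $\cP$. If $\psi_0$ has a unique maximizer, then by compactness $m_*$
converges to it, again uniformly.

For $\beta=0$, the function $\psi_0$ is the constant $\sqrt2$ or
$1+\sqrt{\alpha/2}$, and $m_*=\E V/\sqrt\pi\le\sqrt\eps$, as claimed. Let
$\beta>0$.

In the symmetric case, $\psi_0(m)=2\sqrt{\beta^2m^2+1/2}-\beta m^2$ is strictly
concave in $m^2$. If $\beta\le1/\sqrt2$, its maximum is $\sqrt2$, at $m=0$.
Otherwise its maximum is $\beta+1/(2\beta)$, at $m^2=1-1/(2\beta^2)$. This is
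(\ref{eq:sparsesym}).

In the rectangular case, use the variable $s=1/J(m)\in[(1+\beta)^{-1/2},1]$. Then
\[
\psi_0=s+\sqrt{\alpha/2+\beta-\beta s^2}\, ,
\]
which is strictly concave in $s$ and stationary at
$s^2=(\beta+\alpha/2)/(\beta+\beta^2)$. If $\beta\le\sqrt{\alpha/2}$, this point
has $s\ge1$, so the maximum is $1+\sqrt{\alpha/2}$, at $m=0$. Otherwise the
stationary point is in the range. The maximum is then $(1+\beta)s$, at
$m^2=(s^{-2}-1)/\beta$, and substituting $s$ gives (\ref{eq:sparserec}). This
completes the proofs of Theorems \ref{th:sym} and \ref{th:rec}.\qed

\end{document}
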